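# Time-Invariant Convolutional Codes and the Yudkin–Viterbi Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Between the cutoff rate and capacity, the best error exponent of time-varying convolutional codes has been known since the work of Yudkin and Viterbi. Whether time-invariant codes attain it has remained open, because an encoder with fixed taps contains too little randomness for the usual analysis of long error events. We prove that they attain it exactly, on every binary-input symmetric channel, for all but finitely many pairs $(n,k)$ with $k/n$ below any given $\bar R<1$. The exceptional set does not depend on the channel or the gap to capacity, and the result includes rate $1/n$ for all large $n$. For every $n\ge2$, we also show that time-invariant codes of rate $1/n$ attain a constant fraction of the optimal exponent near capacity. The exact exponent for small $n$ is left open.

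## I. Introduction

A convolutional encoder with memory $m$ takes in $k$ bits and puts out $n$ bits at each step. Its Viterbi decoder has $2^{km}$ states, so it is natural to ask how fast the error probability can fall as $m$ grows with $n$ and $k$ fixed. Yudkin [1] and Viterbi [2] found an exponent that is optimal at all rates between the cutoff rate $R_0$ and the capacity $C$. It vanishes linearly in $C-R$, whereas the block coding exponent vanishes quadratically. Viterbi and Odenwalder [3] improved the bound below $R_0$, and Merhav [4] studied the exponents of typical codes.

These results use codes whose taps are drawn afresh at every step. The codes used in practice have fixed taps, and for them the classical argument gives only the block coding exponent [5]. The closest earlier work is by Shulman and Feder [6], who state the time-invariant exponent as an open problem. They improve on the block exponent when $k>1$, and their exponent tends to that of Yudkin and Viterbi as $k\to\infty$. The gap between the two classes of codes is also noted in [7]. More is known about free distance. Time-invariant codes meet Costello's bound when the branches are long [8], and at rates $2/n$ with $n\ge4$ [9]. Free distance, however, does not determine the exponent above $R_0$.

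We start from the argument that Sukhavasi and Hassibi [10] used for time-invariant codes of infinite memory. They fix a word and read the convolution as a linear system in the random taps. This shows that, at each delay, the weight distribution is bounded by that of a random linear code, so block coding exponents apply. Their system always has full rank, since each new delay brings a new tap. With finite memory it does not. We control the loss of rank on paths of length $O(m)$, and reach paths of all lengths by multiplying operator norms.

Our main result is that for every $\bar R<1$ there is an $n_0$ such that time-invariant codes attain the Yudkin–Viterbi exponent whenever $n\ge n_0$ and $1\le k\le\bar Rn$. No limit in $n$ or $k$ is taken, and the rate may be arbitrarily close to capacity.

Section II explains the difficulty and Section III gives the definitions. Section IV reduces the problem to a condition on the weight distribution. Section V shows that the condition can be met and states the main theorem. Section VI treats rate $1/n$ for every $n$. The longer proofs are in the Appendix.

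## II. Background

*A simple example:* Let $k=1$ and $c_t=G_0b_t+\dots+G_mb_{t-m}$, with independent uniform taps $G_i\in\mathbb F_2^n$. Starting at the first nonzero input, the first $m+1$ outputs are independent and uniform, since each involves a new tap. Now suppose the input is a long run of ones. The output settles at $G_0+\dots+G_m$, which is zero with probability $2^{-n}$. In that case the code has arbitrarily long error events of weight at most $2nm$. Averaging over the ensemble therefore fails for long events.

Removing these codes is not enough. The length of the dominant error events, divided by $m$, tends to infinity as $R$ approaches $C$, while the encoder has only $n(m+1)$ random bits. We will therefore use randomness only to establish properties of short paths. These properties will imply the bound for long paths deterministically.

## III. Problem Setup

| Symbol | Meaning |
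|---|---|
| $\log$, $H(\cdot)$ | Base-2 logarithm and binary entropy |
| $\lVert c\rVert$ | Hamming weight |
| $R$, $\nu$ | Rate $k/n$ and number of state bits $km$ |
| $\psi(x)$ | $1-H\big((1-\sqrt x)/2\big)$, for $0\le x\le 1$ |

The expansion $\psi(x)=\frac1{\ln2}\sum_{i\ge1}\frac{x^i}{2i(2i-1)}$ shows that $\psi$ is increasing and convex, and that
$$\frac{x}{2\ln 2}\le\psi(x)\le x,\qquad \psi(x^2)\le x\psi(x).\tag{1}$$

The channel is memoryless, binary-input and output-symmetric (MBIOS), with a finite output alphabet and transition probabilities $W_0(y),W_1(y)$. We assume that its Bhattacharyya parameter $\zeta=\sum_y\sqrt{W_0W_1}$ lies in $(0,1)$. Gallager's function [11] is
$$E_0(\rho)=-\log\sum_y\Big(\tfrac12W_0(y)^{\frac1{1+\rho}}+\tfrac12W_1(y)^{\frac1{1+\rho}}\Big)^{1+\rho}.$$
It is concave, with $E_0(0)=0$, $E_0'(0)=C$ and $E_0(1)=R_0=1-\log(1+\zeta)$.

A time-invariant code is specified by $\mathbb G=[G_m\ \cdots\ G_0]$, with $G_i\in\mathbb F_2^{n\times k}$. A *path* of length $L$ is a string $b_0,\dots,b_{L+m-1}$ of symbols in $\mathbb F_2^k$. Its states, branches and outputs are
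$$s_t=(b_t,\dots,b_{t+m-1})\quad(0\le t\le L),$$
$$x_t=(b_t,\dots,b_{t+m}),\qquad c_t=\mathbb Gx_t\quad(0\le t<L).$$
A path is *active* if none of its branches is zero. A *detour* is a path with $L>m$, $s_0=s_L=0$ and no other zero state. Detours are active.

Start the encoder in the zero state and send $T$ uniform symbols followed by $m$ zero symbols. Let $P_e(T)$ be the block error probability under maximum likelihood (ML) decoding.

**Definition 1 (Achievable exponent).** An exponent $\beta$ is achievable for $(n,k)$ if, for all large $m$, some time-invariant code satisfies
$$P_e(T)\le T\,2^{-\beta\nu}\quad\text{for all }T\ge1.$$
The supremum of such $\beta$ is denoted by $\beta^*(n,k)$. □

For $R_0\le R<C$, let $\rho^*\in(0,1]$ be the positive root of $E_0(\rho)=\rho R$. This is the Yudkin–Viterbi exponent. Concavity gives $E_0'(\rho^*)<R$. For $R<R_0$, let
$$\rho^*=\frac{\log\zeta}{\log(2^{1-R}-1)},$$
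which is the expurgated exponent of [3].

Viterbi's converse ([2]; [5, Theorem 5.4.1]) holds for time-varying codes too, and gives
$$\beta^*(n,k)\le\rho^*\qquad(R_0\le R<C).\tag{2}$$
It is the sphere-packing bound for the terminated code, with $T$ chosen so that its rate $RT/(T+m)$ tends to $E_0'(\rho^*)$.

## IV. Time-Invariant Codes – A Sufficient Condition

For $0<z<1$, call $z^{\|c\|}$ the *value* of a path with output $c$. Let $A_L(z)$ be the total value of the detours of length $L$, and put
$$\theta=\frac{1-z}{1+z},\qquad \alpha=\Big(\frac{1+z}2\Big)^n,\qquad\Lambda=2^k\alpha .$$
For random time-varying codes, $\mathbb EA_L(z)\le2^{-\nu}\Lambda^L$. We ask a fixed code to come close to this at every length.

**Definition 2 (Regular code).** A code is $z$-regular if $A_L(z)\le m^{4L/m}\,2^{-\nu}\Lambda^L$ for all $L>m$. □

**Lemma 4.1.** *Fix $(n,k)$. Suppose that for each $z$ with $\psi(\theta)\le R$, there are $z$-regular codes for all large $m$. Then $\beta^*(n,k)\ge\rho^*$ on every MBIOS channel with $C>R$.*

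*Proof.* By symmetry, assume that the zero word is sent. An error implies that some detour, starting at one of $T$ times, is at least as likely as the zero path. Let $P_L$ be the probability of this for a given starting time and length $L$, so that $P_e(T)\le T\sum_{L>m}P_L$.

Suppose $R\ge R_0$. Take $\rho<\rho^*$ close enough to $\rho^*$ that $E_0'(\rho)\le R$. With $\sigma=1/(1+\rho)$, define
$$g=W_0^\sigma+W_1^\sigma,\qquad\pi_x=W_x^\sigma/g,\qquad Q=2^{E_0(\rho)}(g/2)^{1+\rho}.\tag{3}$$
Both $Q$ and $2Q\pi_0$ are probability distributions on the output alphabet. Gallager's bound reads
$$P_L\le 2^{nL(\rho-E_0(\rho))}\;\mathbb E\Big[\Big(\sum_{\text{detours}}\prod_{i=1}^{nL}\pi_{c_i}(Y_i)\Big)^\rho\Big],$$
where $c_i$ now denotes the $i$th output bit and the $Y_i$ are independent with law $2Q\pi_0$. Choose $z$ so that $\theta=\mathbb E_Q(\pi_0-\pi_1)^2$. Then $\mathbb E\pi_x(Y_i)=z^x/(1+z)$. Applying Jensen's inequality, as in the Duman–Salehi bound (see [12]), gives
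$$P_L\le2^{-nLE_0(\rho)}\big(A_L(z)/\alpha^L\big)^\rho .$$
Differentiating $E_0$ and using the convexity of $\psi$, we get
$$R\ge E_0'(\rho)=1-\mathbb E_QH(\pi_0)=\mathbb E_Q\,\psi\big((\pi_0-\pi_1)^2\big)\ge\psi(\theta).$$
A $z$-regular code is therefore available, and for it
$$P_L\le2^{-\rho\nu}\Big(m^{4\rho/m}\,2^{-n(E_0(\rho)-\rho R)}\Big)^L .$$
Since $E_0(\rho)>\rho R$, the sum over $L>m$ is at most $2^{-\rho\nu}$ for large $m$. Let $\rho\uparrow\rho^*$.

Now suppose $R<R_0$, and take $z$ slightly below $2^{1-R}-1$. Then $z>\zeta$ and $\Lambda<1$. Also, $\theta$ is close to $2^R-1<R$, so $\psi(\theta)\le R$. With $\rho=\log\zeta/\log z>1$, the union bound for a $z$-regular code gives
$$\sum_LP_L\le\sum_LA_L(\zeta)\le\Big(\sum_LA_L(z)\Big)^\rho\le2^{-\rho\nu}$$
for large $m$. Let $z\uparrow2^{1-R}-1$. ∎

## V. Time-Invariant Codes – Existence

**Definition 3 (The ensemble $\mathbb{TI}_m$).** The entries of $\mathbb G$ are independent uniform bits. □

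**Theorem 5.1 (Regular codes exist).** *For each $\bar R<1$ there is an $n_0$ with the following property. If $n\ge n_0$, $1\le k\le\bar Rn$ and $\psi(\theta)\le R$, then for all large $m$, a code from $\mathbb{TI}_m$ is $z$-regular with probability at least $1/2$.*

*Proof.* See Appendices A–C. ∎

The proof first removes codes that have an active path of unusually low weight. It then cuts each long detour into pieces of length $O(m)$. The Cauchy–Schwarz inequality bounds the sum over detours by a product of sums over pairs of short paths. Each factor is estimated separately, so it does no harm that all the pieces share the same taps.

Together with Lemma 4.1 and (2), this gives the main result.

**Theorem 5.2 (The exponent of time-invariant codes).** *Let $\bar R<1$, $n\ge n_0(\bar R)$ and $1\le k\le\bar Rn$. On every MBIOS channel,*
$$\beta^*(n,k)=\rho^*\quad\text{if }R_0\le R<C,$$
*and $\beta^*(n,k)\ge\rho^*$ if $R<R_0$.* □

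For the remaining pairs $(n,k)$, a bounded amount of time variation suffices.

**Corollary 5.3.** *For every $k<n$ there is a period $P$, independent of the channel and the memory, such that $(n,k)$ codes of period $P$ achieve every exponent below $\rho^*$ whenever $R<C$.*

*Proof.* Apply Theorem 5.2 to $(Pn,Pk)$ with $Pn\ge n_0(k/n)$. Collect the inputs in groups of $P$ steps, and send each output during the next group. The result has period $P$ and memory at most $P(m+2)$, so its number of state bits exceeds the original one by at most $2Pk$. ∎

## VI. Short Branches – Rate $1/n$

When $n$ is small, our estimates for pairs of paths are too weak. We instead change the decoding metric so that the matrix of transitions between states has row and column sums at most one. It then suffices to analyze the two ends of an error event, where the outputs are uniform.

**Theorem 6.1.** *Let $n\ge2$ and $R_0\le1/n<C$. Then*
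$$\beta^*(n,1)\ge\frac{\eta\,\rho^*}{2(1+\rho^*)},\qquad\text{where }\ \eta=1-n\log\big(1+\psi^{-1}(C)^2\big).$$

*Proof.* See Appendix D. ∎

As $C\downarrow1/n$, the constant $\eta$ has a positive limit. For $n\ge3$, (1) gives $x=\psi^{-1}(1/n)<1/2$, and hence $\log(1+x^2)<x/(2\ln2)\le1/n$. For $n=2$, we have $\psi^{-1}(1/2)<0.61$, so the limit exceeds $0.08$. Near capacity, Theorem 6.1 therefore matches (2) up to a constant factor. On the binary symmetric channel it gives an exponent of order $C-R$, where the block exponent has order $(C-R)^2$.

## VII. Discussion

Theorem 5.2 does not settle the problem for every $(n,k)$. The constant $n_0$ is large and we have not optimized it; for $k=1$ the proof needs $n\ge10^6$. In particular, for $(n,k)=(2,1)$ we determine only the order of the exponent near capacity. Below $R_0$, we match the expurgated exponent of time-varying codes but do not claim that it is optimal. Finally, the results prove existence and do not give explicit taps.

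## Appendix

### A. Proof of Theorem 5.1

A *relation* among a list of branches is a binary vector $\xi$ with $\sum_t\xi_tx_t=0$. For a bit $x$ we have $z^x=\frac{1+z}2(1+\theta(-1)^x)$. Since the rows of $\mathbb G$ are independent and uniform, any fixed list $I$ of branches satisfies
$$\mathbb E\,z^{\|c_I\|}=\alpha^{|I|}\Big(\sum_{\xi\text{ a relation on }I}\theta^{\|\xi\|}\Big)^n.\tag{4}$$

#### 1) Choice of constants

For $r>1$ and an integer $q\ge3$, set
$$\mu_r=\Big(\frac{(1+\theta)^r+(1-\theta)^r}2\Big)^{1/r},\qquad\gamma=\alpha\,\mu_r^n\,2^{(5+k+k/q)/r},\qquad J=qm.$$

*Low rates, $R\le10^{-6}$.* Take $r=1000$ and $q=3$. We have $\mu_r^r\le\cosh(r\theta)\le e^{r^2\theta^2/2}$, and $\theta\le2R\ln2$ by (1). Thus $n\log\mu_r\le(2\ln2)rRk$, which gives
$$\gamma\le\alpha\,2^{k/100},\qquad(1+\theta)^{84}\le2^{1/4}.\tag{5}$$

*Other rates, $10^{-6}<R\le\bar R$.* Let $f(r)=1-1/r-(\log\mu_r)/R$. Then $f(1)=0$, and by (1),
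$$f'(1)=1-\psi(\theta^2)/R\ge1-\theta\ge1-\psi^{-1}(\bar R)>0.$$
On $[1,2]$, $f''$ is bounded uniformly over the permitted $R$ and $\theta$. So there are $r>1$ and $\delta\in(0,1)$, depending only on $\bar R$, with $f(r)\ge3\delta$. Take $q=\lceil3/\delta\rceil$. Since $k>10^{-6}n$, we can choose $n_0$ so that
$$\delta k\ge5,\qquad k(1-1/r)\ge169q,\qquad\text{and hence}\qquad\gamma\le\Lambda\,2^{-\delta k}.\tag{6}$$

#### 2) Removing codes with light paths

**Lemma A.1.** *The following event $\mathcal G$ has probability at least $3/4$. Every active path of length $\ell$ has value at most $2^{\nu/r}\gamma^\ell$. Its value is at most $\gamma^\ell$ if it starts or ends in the zero state, or if $\ell\ge J$.*

*Proof.* Put $\gamma_0=\gamma2^{-k/(rq)}$, so that $\gamma_0^r=32\cdot2^k((1+z^r)/2)^n$. A path of length $\ell$ with linearly independent branches has uniform outputs. The $r$th power of its value therefore has mean $(\gamma_0^r2^{-k-5})^\ell$.

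There are at most $2^{\nu+k\ell}$ such paths. Call one *closed* if its $\ell+1$ states are linearly dependent. A given dependence imposes $m$ independent equations on each of the $k$ input streams, so at most $2^{\ell+1}2^{k\ell}$ paths are closed. By Markov's inequality, except with probability
$$\sum_{\ell\ge1}(1+2^{\ell+1})\,32^{-\ell}<\tfrac14,$$
all paths with independent branches have value at most $2^{\nu/r}\gamma_0^\ell$, and the closed ones have value at most $\gamma_0^\ell$.

Cut an active path, from left to right, into maximal pieces with independent branches. Every piece but the last is closed: the next branch lies in the span of its branches, so its final state lies in the span of its earlier states. The last piece is also closed if the path ends at zero. For a path that starts at zero, cut from right to left. Finally, $2^{\nu/r}\gamma_0^\ell\le\gamma^\ell$ when $\ell\ge J$. ∎

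#### 3) Short configurations

A *link* is an active path in which every prefix and every suffix, of any length $\ell$, has value at most $\gamma^\ell$. We consider three types of *configuration*.

- **Type I.** A detour of length less than $6J$.
- **Type II.** An active path of length less than $8J$, called the *spine*, and an active path of length $j\in(J,6J)$, called the *bypass*. The first and last states of the bypass equal the states of the spine at given times $t$ and $t+j$.
- **Type III.** As in type II, with one specified end of the spine required to be the zero state.

The *shape* of a configuration consists of its type, the lengths, the time $t$ and the specified end. There are $O(m^3)$ shapes. Let $p\in\{1,2\}$ be the number of paths and $N<14J$ the total number of branches. The *anchors* are the prescribed end states: both ends of the detour or bypass, and the zero end of the spine. Their number $a$ is $2$, $2$ and $3$ for the three types.

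The value of a configuration is the product of the values of its paths. Let $S$ be the total value of the configurations of a given shape whose bypass, if there is one, is a link. On $\mathcal G$, every configuration counted in $S$ has the following property.

> $(*)$ A subpath with $\ell$ branches has value at most $\gamma^\ell$ if it contains an anchor, and at most $2^{\nu/r}\gamma^\ell$ otherwise.

**Lemma A.2.** *There is a constant $B$, depending only on $n$, such that every shape satisfies*
$$\mathbb E[S\,\mathbf 1_{\mathcal G}]\le B\,\Lambda^N2^{(p-a)\nu}.$$

Appendices B and C prove this in the two ranges of rates. By Markov's inequality and a union bound over shapes, for large $m$ there is probability at least $1/2$ that $\mathcal G$ holds and
$$S\le m^4\Lambda^N2^{(p-a)\nu}\quad\text{for every shape}.\tag{7}$$
Fix such a code. Type I gives the bound of Definition 2 for $L<6J$.

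#### 4) Long detours

Let $L\ge6J$. Fix times $0=t_0<\dots<t_K=L$ with $K\ge2$ and all gaps in $[3J,6J)$. For a detour of length $L$, let $F(t)$ be $\gamma^{-t}$ times the value of its first $t$ branches. By Lemma A.1, for $t\le t'$ we have $F(t')\le F(t)$ if $t=0$, or $t'=L$, or $t'-t\ge J$.

Let $u_i$ be the first maximizer of $F$ on $[t_{i-1},L]$, and let $v_i$ be the last minimizer of $F$ on $[0,t_i]$. Then
$$t_{i-1}\le u_i<t_{i-1}+J,\qquad t_i-J<v_i\le t_i,\qquad u_1=0,\qquad v_K=L.$$
The subpath from $u_i$ to $v_i$ is a link, of length $j_i\in(J,6J)$. Consecutive links are separated by active paths of lengths $\ell_i=u_{i+1}-v_i\ge0$. Put $\ell_0=\ell_K=0$.

Fix one of the at most $J^{2K}$ choices of these cuts. For $0<i<K$, let $\Omega_i$ be the set of active paths of length $\ell_i$, each weighted by its value. A path of length zero is a state and has value one. Let $\Omega_0$ and $\Omega_K$ consist of the zero state alone. For $\omega\in\Omega_{i-1}$ and $\omega'\in\Omega_i$, let $M_i(\omega,\omega')$ be the total value of the links of length $j_i$ from the end of $\omega$ to the start of $\omega'$.

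Regard $M_i$ as the kernel of an operator from $L^2(\Omega_i)$ to $L^2(\Omega_{i-1})$. The detours with the chosen cuts have total value at most the scalar $M_1\cdots M_K$. This in turn is at most the product of the Hilbert–Schmidt norms.

Expanding the square in $\|M_i\|_{HS}^2$ gives a sum over $\omega$, $\omega'$ and two links. Take $\omega$, the first link and $\omega'$ as the spine, and the second link as the bypass. The shape has type III for $i\in\{1,K\}$ and type II otherwise. By (7),
$$\|M_i\|_{HS}^2\le m^4\Lambda^{\ell_{i-1}+2j_i+\ell_i}\times\begin{cases}2^{-\nu},&i\in\{1,K\},\\1,&\text{otherwise.}\end{cases}$$
Hence $A_L(z)\le(Jm)^{2K}2^{-\nu}\Lambda^L$. Since $K\le L/(9m)$, the code is $z$-regular for large $m$. ∎

### B. Proof of Lemma A.2 for $R>10^{-6}$

Fix the inputs of a configuration. Let $U_i$ be the space of linear dependences among all windows of $i$ consecutive input symbols in its $p$ paths. Write a dependence as an element of $\mathbb F_2[D]^p$, with $D^t$ marking the window that starts at $t$. Thus $U_m$ consists of the dependences among states, $U_{m+1}$ consists of the relations among branches, and
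$$U_{i+1}=\{\xi:\ \xi\in U_i,\ D\xi\in U_i\}.$$
The next lemma is a case of Kronecker's normal form for matrix pencils (see [13]).

**Lemma B.1.** *There are vectors $\xi_l$ and integers $\lambda_l$ such that, for every $i\ge1$, the vectors $D^t\xi_l$ with $0\le t\le\lambda_l-i$ form a basis of $U_i$.*

*Proof.* Use downward induction, starting from $U_i=0$ for large $i$. Call the vectors with a given $l$ a chain. The basis of $U_{i+1}$ has $\dim U_{i+1}-\dim U_{i+2}$ nonempty chains. Lengthening each by one gives a spanning set of $U_{i+1}+DU_{i+1}\subseteq U_i$. Since $U_{i+1}\cap DU_{i+1}=DU_{i+2}$, this space has dimension $2\dim U_{i+1}-\dim U_{i+2}$, so the spanning set is independent. Complete it to a basis of $U_i$ with new chains having $\lambda_l=i$. ∎

Keep the chains with $\lambda_l\ge m$, and let $h$ be their number. Put $d_l=\lambda_l-m$ and $d=\sum_ld_l$, so that $\dim U_{m+1}=d$ and $\dim U_m=d+h$. Call $(\xi_l,d_l)_{l\le h}$ the *pattern* of the inputs. There are at most $((N+1)2^{N+2})^h\le2^{3Nh}$ patterns with $h$ chains. By Lemma B.1 with $i=1$, a pattern imposes $d+mh$ independent equations on each input stream. It therefore arises from at most $2^{k(N+pm-d-mh)}$ inputs.

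Order the positions by time, with the spine before the bypass. Mark a branch if it is the last nonzero position of some element of $U_{m+1}$. Mark states in the same way using $U_m$. Then $d$ branches and $d+h$ states are marked, and the unmarked branches are linearly independent.

If $\xi\in U_{m+1}$, then $\xi,D\xi\in U_m$, so both end states of a marked branch are marked. The marked states and branches therefore form exactly $h$ disjoint subpaths, some possibly of length zero. Every anchor is marked, because the condition that prescribes it is an element of $U_m$ ending there.

Let $h'$ be the number of these subpaths that contain no anchor. Apply $(*)$ to the marked branches, and then (4) to the unmarked ones. The contribution of one pattern to $\mathbb E[S\mathbf 1_{\mathcal G}]$ is at most
$$2^{k(N+pm-d-mh)}\,\alpha^{N-d}\,\gamma^d\,2^{h'\nu/r}.$$
After division by $\Lambda^N2^{(p-a)\nu}$, and by (6), this is at most
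$$2^{-\delta kd}\;2^{(a-h)\nu+h'\nu/r}.\tag{8}$$
We now sum (8) over patterns. Note that (6) gives $\nu(1-1/r)\ge12N+1$.

*Case 1: $d\ge J$.* Here $\delta kd\ge3\nu\ge a\nu$ and $h'\le h$. The sum is at most $\sum_{h\ge0}2^{3Nh-h\nu(1-1/r)}\le2$.

In the remaining cases $d<J$. Let $j$ be the length of the detour or bypass. Then $d<j$: a bypass has $j>J$, and a detour has a nonzero branch. No marked subpath can contain two anchors, so $h\ge a$ and $h'=h-a$.

*Case 2: $d<J$ and $h>a$.* Since $h\le4(h-a)$, the sum is at most $\sum_{h>a}2^{(h-a)(12N-\nu(1-1/r))}\le1$.

*Case 3: $d<J$ and $h=a$.* Let $\varepsilon_1,\dots,\varepsilon_a\in U_m$ be the conditions that prescribe the anchors. For type I they are $1$ and $D^j$. For type II they are $(D^t,1)$ and $(D^{t+j},D^j)$. Type III adds one of the form $(D^{t'},0)$. In each case, $\sum_iw_i\varepsilon_i=0$ with all $\deg w_i<j$ forces $w=0$.

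Write $\varepsilon_i=\sum_l\Gamma_{il}(D)\xi_l$ with $\deg\Gamma_{il}\le d_l$. If the square matrix $\Gamma$ were singular, Cramer's rule would give a nonzero left null vector $w$ whose nonzero entries are minors of $\Gamma$. These have degree at most $d<j$, a contradiction. So $\Gamma$ is nonsingular and determines the $\xi_l$. There are thus at most $(d+1)^32^{3(d+3)}$ patterns with a given $d$. Each contributes at most $2^{-5d}$, so the sum is bounded by an absolute constant. ∎

### C. Proof of Lemma A.2 for $R\le10^{-6}$

Here $N<42m$. When $k$ is small, all inputs may have many relations, so we bound their total weight in (4) instead of their number.

The anchor conditions confine each input stream to a linear space $\mathcal L$ of dimension $N+(p-a)m$. For $\xi\in\mathbb F_2^N$, let $\operatorname{rk}\xi$ be the rank of the linear map $\mathcal L\to\mathbb F_2^{m+1}$ given by $\sum_t\xi_tx_t$. This rank is subadditive in $\xi$. For a uniform input $b\in\mathcal L^k$, the vector $\xi$ is a relation with probability $2^{-k\operatorname{rk}\xi}$.

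Let $I_i$ consist of the $i$ branches nearest to each anchor on its own path, so that $|I_i|\le3i$. Put $i^*=\min(m,N-m-1)$ for type I, and $i^*=m$ otherwise.

**Lemma C.1.** *If $0\le i\le i^*$ and $\xi\neq0$ vanishes on $I_i$, then $\operatorname{rk}\xi>i$.*

*Proof.* If $\xi$ is nonzero on the bypass, set the spine input to zero and work on the bypass. Otherwise work on the spine or detour. In either case, the first or last $m$ symbols are zero at each anchored end, and the other symbols are free.

Let $t_0$ be the first nonzero position of $\xi$ on this path. For $0\le e\le m$, the linear form $\sum_t\xi_tb_{t+e}$ has $b_{t_0+e}$ as its earliest variable. The forms for which this variable is free are independent. If the path has length $j$ and two anchors, their number is
$$\big|[t_0,t_0+m]\cap[m,j-1]\big|=\min(m+1,\ j-m,\ t_0+1,\ j-t_0)\ge i+1.$$
With one anchor the number is $\min(m+1,t_0+1)$ or $\min(m+1,j-t_0)$, and with none it is $m+1$. These are also at least $i+1$. ∎

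**Lemma C.2.** *For $i\ge1$, let $\Xi_i$ be the set of vectors of rank $i$ that are relations for some nonzero input. Then $\sum_{\xi\in\Xi_i}\theta^{\|\xi\|}\le2^{i/4}$.*

*Proof.* By (5), it suffices to find at most $84i$ positions that determine an element of $\Xi_i$. If $2i>m$, take all $N$ positions. If $2i\le i^*$, take $I_{2i}$. The difference of two elements has rank at most $2i$, so by Lemma C.1 it is zero if it vanishes there.

In the remaining case the type is I and $e:=N-m-1<2i$. A nonzero input stream is supported on $e+1$ consecutive symbols. So each $\xi\in\Xi_i$ satisfies one fixed nontrivial linear equation on all its windows of length $e+1$. Multiplying the corresponding polynomials shows that the difference of two elements satisfies such an equation on all windows of length $2e+1$.

Suppose this difference is nonzero and vanishes on $I_{2e}$. Aligning the last nonzero coefficient of the equation with the first nonzero entry of the difference gives $1=0$. Hence the at most $4e<8i$ positions of $I_{2e}$ suffice. ∎

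For an input $b$, let $Z_i(b)$ be the sum of $\theta^{\|\xi\|}$ over its nonzero relations that vanish on $I_i$. For $i\le i^*$ and uniform $b\in\mathcal L^k$, the two lemmas give
$$\mathbb E_b\big[Z_i(b)\mathbf 1_{b\neq0}\big]\le\sum_{l>i}2^{-kl+l/4}\le3\cdot2^{-3k(i+1)/4}.$$
Let $i(b)$ be the least $i\le i^*$ with $Z_i(b)\le1$, or $i^*+1$ if there is none. By Markov's inequality, the nonzero inputs with $i(b)=i$ form a fraction at most $3\cdot2^{-3ki/4}$ of $\mathcal L^k$.

We claim that a configuration with $i(b)=i$ contributes at most $2^n\alpha^N2^{ki/2}$ to $\mathbb E[S\mathbf 1_{\mathcal G}]$.

If $i\le i^*$, then $I_i$ is a disjoint union of subpaths containing anchors. Apply $(*)$ and (5) on $I_i$, and (4) on its complement. This gives the bound $\alpha^N2^{3ki/100}(1+Z_i(b))^n$, which suffices.

Suppose $i=i^*+1$. Then $i^*=m$. Otherwise the type is I and the complement of $I_{i^*}$ lies within the first $m+1$ branches of a detour. Those branches are independent, so $Z_{i^*}(b)=0$, a contradiction. Applying $(*)$ to the whole paths now bounds the value by
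$$2^{2\nu/r}\gamma^N\le\alpha^N2^{(0.002+0.42)\nu}\le\alpha^N2^{ki/2}.$$

This proves the claim. Since $|\mathcal L|^k\alpha^N=\Lambda^N2^{(p-a)\nu}$, Lemma A.2 follows with $B=3\cdot2^n\sum_{i\ge0}2^{-i/4}$. ∎

### D. Proof of Theorem 6.1

Here $k=1$ and $\nu=m$. Assume $\eta>0$, fix $0<\rho<\rho^*$, and draw the code from $\mathbb{TI}_m$.

#### 1) Weight of detours

Let $g_1,g_2$ be the generator polynomials of the first two output streams, and let $v_t=(v_{1,t},v_{2,t})$ be their outputs. With probability $3/8$, by the standard count of coprime pairs, $g_1$ and $g_2$ are coprime and at least one has degree $m$. Then $G_0,G_m\ne0$ and the Sylvester matrix of $g_1,g_2$ is invertible. In a detour, therefore, the first and last $v_t$ are nonzero, and no $m$ consecutive $v_t$ vanish.

With probability $1-o(1)$, the following also holds. Whenever $v_t\ne0$ in a code sequence, the window $[t-m,t+m]$ contains at least $m^{1/3}$ nonzero pairs.

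To see this, fix a violating string on $[-m,m]$; there are at most $(6m+4)^{m^{1/3}}$ of them. The identity $v_1g_2+v_2g_1=0$ at times $0,\dots,m$ is a linear system in the taps, whose rows are the windows of $m+1$ pairs of the string. Within $[-m,0]$, some run of zeros followed by a nonzero pair has total length at least $m^{2/3}$. The windows starting in that stretch are triangular, so the system holds with probability at most $2^{-m^{2/3}}$. A union bound gives the assertion.

A detour of length $L$ has at least $L/(3m)$ nonzero pairs with disjoint windows. So, with probability $3/8-o(1)$, we have $G_0,G_m\ne0$ and
$$\|c\|\ge Lm^{-2/3}/3\quad\text{for every detour of length }L.\tag{9}$$

#### 2) The decoder

ML decoding minimizes the block error probability, so we may analyze any other decoder. The receiver forms $Y'$ by replacing each output $Y$ with a uniform symbol, independently with a small probability. Choose this probability so that the resulting MBIOS channel $W'$ still has $E_0(\rho)\ge\rho R$.

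Let $V(y\mid x,y')$ be the law of $Y$ given the input and $Y'$. For every $y'$, the laws for $x=0$ and $x=1$ differ. Their Bhattacharyya parameter is therefore at most some $\zeta'<1$.

Divide time into blocks of $\Delta=\lfloor m^{3/4}\rfloor$ steps, completing the last block with simulated transmissions of zero. The outputs of one block from a given state form a coset of a fixed linear code $\mathcal C^+$. Those leading into a given state form a coset of a fixed code $\mathcal C^-$. Define $\pi_x$ as in (3) for the channel $W'$. For $c\in\mathbb F_2^{n\Delta}$, put $\pi(c)=\prod_i\pi_{c_i}(Y_i')$ and
$$\phi(c)=\frac{\pi(c)}{\max\{\pi(c+\mathcal C^+),\ \pi(c+\mathcal C^-),\ 2^{-(n-1)\Delta}\}}\le1,$$
where $\pi$ of a set means the sum over that set.

The decoder maximizes the product of $\phi$ over blocks times the product of $V(Y_i\mid c_i,Y_i')^{1/2}$ over bits. This rule respects the channel symmetry, so we assume that the zero word is sent.

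#### 3) The correct path

We have $\mathbb E\pi_0(Y')^{-\rho}=2^{\rho-E_0(\rho)}\le2^{\rho(n-1)/n}$. As in [10], group the words of $\mathcal C^+$ by the delay $d\le\Delta$ of their first nonzero input. A group has at most $2^d$ words, each uniform on its last $d$ steps over the ensemble. By Jensen's inequality, the mean of $(\pi(\text{group})/\pi(0))^\rho$ over the code and the noise is at most one.

The same holds for $\mathcal C^-$ by time reversal, and for the third term in the denominator of $\phi$. The mean of $\phi(0)^{-\rho}$ is thus at most $2\Delta+3$. With probability $1-o(1)$ over the code,
$$\mathbb E\,\phi(0)^{-\rho}\le m.\tag{10}$$

#### 4) The incorrect paths

An *excursion* is a nonzero path of $K$ blocks whose state is zero at its ends and at no block boundary in between. Put $\bar\phi=\mathbb E\phi$, the mean over the noise, and give a path the weight $\prod\bar\phi$ over its blocks.

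When $G_0,G_m\neq0$, distinct one-block paths out of a state have distinct outputs, as do those into a state. The one-block transition matrix therefore has row and column sums at most one. Its spectral norm is at most one as well.

Let $K_0=\lfloor m/(2\Delta)\rfloor$. Every excursion has at least $2K_0$ blocks. Let $f^+(s)$ be the weight of the path of $K_0$ blocks from zero to $s$ that has a nonzero input in its first block, or zero if there is none. Such a path is unique, because $s$ contains its whole input. Define $f^-$ in the same way with time reversed. The excursions of $K$ blocks have total weight at most $\|f^+\|_2\|f^-\|_2$.

Let $\vartheta=\mathbb E[\pi_0(Y')-\pi_1(Y')]$ and $\tau=(W_0'-W_1')/(W_0'+W_1')$. Under the law $(W_0'+W_1')/2$, symmetry gives $\vartheta=\mathbb E[\tau(\pi_0-\pi_1)]$. Thus $0\le\vartheta\le\mathbb E\tau^2\le\psi^{-1}(C)$, by the convexity of $\psi$. The definition of $\phi$ gives a bound that does not depend on the code:
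$$\bar\phi(c)\le2^{-\Delta}\prod_i\big(1+\vartheta(-1)^{c_i}\big).$$
The outputs in blocks $2,\dots,K_0$ of a path counted by $f^+$ are independent and uniform over the ensemble. Bounding the first block by one, we get
$$\mathbb E\|f^+\|_2^2\le2^{K_0\Delta}\big(2^{-2\Delta}(1+\vartheta^2)^{n\Delta}\big)^{K_0-1}\le2^{-\eta m/2+o(m)}.$$
The same holds for $f^-$. So, with probability $1-o(1)$,
$$\|f^+\|_2\|f^-\|_2\le2^{-\eta m/2+o(m)}.\tag{11}$$

#### 5) The error probability

Fix a code with $G_0,G_m\neq0$ that satisfies (9)–(11). An error implies that some excursion, starting at one of at most $T$ block boundaries, has metric at least that of the zero path.

Fix the start and the number of blocks $K$. Let $\Phi$ be the product of $\phi(0)$ over these blocks, and let
$$X=\sum_{\text{excursions}}\ \prod_{\text{blocks}}\phi(c)\prod_i\Big(\frac{V(Y_i\mid c_i,Y'_i)}{V(Y_i\mid 0,Y'_i)}\Big)^{1/2}.$$
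For large $m$, detours fill at least half of an excursion, so its Hamming weight is at least $Km^{1/12}/7$ by (9). Conditioning on $Y'$ and using (11) gives
$$\mathbb EX\le(\zeta')^{Km^{1/12}/7}\,2^{-\eta m/2+o(m)}.$$
With $\rho'=\rho/(1+\rho)$, Hölder's inequality and (10) yield
$$P(X\ge\Phi)\le\mathbb E\big[(X/\Phi)^{\rho'}\big]\le(\mathbb EX)^{\rho'}(\mathbb E\Phi^{-\rho})^{1-\rho'}\le\big(m\,(\zeta')^{\rho'm^{1/12}/7}\big)^K\,2^{-\rho'\eta m/2+o(m)}.$$
The base of the $K$th power tends to zero as $m$ grows. Summing over $K$ and the starting point gives $P_e(T)\le T\,2^{-\rho'\eta m/2+o(m)}$ for all $T$. Letting $\rho\uparrow\rho^*$ completes the proof. ∎
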